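\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\title{Sharp thresholds in the Hajnal--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(\ff,t)$ be the largest number of members of $\ff$ whose pairwise intersections have fewer than $t$ elements. We study the largest families $\ff\subset\binom{[n]}k$ with $\nu(\ff,t)\le s$, where $t\ge2$ and $n\ge 2k$. We show that they are unions of $s$ Frankl families whenever $n\ge((2+\eps)s+C_\eps)(k-t+1)$, and that the factor $2$ is best possible. This sharpens a theorem of Frankl and Kupavskii. We also locate the point from which on they are unions of $s$ full $t$-stars, as in the theorem of Hajnal and Rothschild. It is asymptotic to $\max\{t(k-t+1),\,s(k-t+1)+t\}$ as $s+t\to\infty$, uniformly in $k$, and it equals $(s+1)(k-t+1)+t$ when $s\ge k^C$.
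\end{abstract}
\maketitle

\section{Introduction}
We write $\binom{[n]}k$ for the family of $k$-subsets of $[n]=\{1,\dots,n\}$. A family is \emph{$t$-intersecting} if any two of its members share at least $t$ elements. The basic examples are the \emph{Frankl families}, that is, the isomorphic copies of
$$\m D_i=\Big\{F\in\binom{[n]}k:|F\cap[t+2i]|\ge t+i\Big\},\qquad 0\le i\le k-t.$$
Copies of $\m D_0$ are called \emph{full $t$-stars}. Erd\H os, Ko and Rado \cite{EKR} proved that stars are the largest $t$-intersecting families for large $n$. Frankl \cite{F78} and Wilson \cite{W} showed that this holds for $n\ge(t+1)(k-t+1)$. By the theorem of Ahlswede and Khachatrian \cite{AK}, for smaller $n$ some Frankl family is the largest.

Let $\nu(\ff,t)$ be the maximum number of members of $\ff$ with all pairwise intersections smaller than $t$. Call $\ff\subset\binom{[n]}k$ \emph{extremal} if it has the largest size subject to $\nu(\ff,t)\le s$. For $t=1$ the extremal size is the subject of the Erd\H os Matching Conjecture \cite{E}; see \cite{FK22} and the recent preprints \cite{CLiZ,CSW,EMC}. This paper is about $t\ge2$.

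Any union of $s$ Frankl families satisfies $\nu(\ff,t)\le s$. Hajnal and Rothschild \cite{HR} proved that unions of $s$ stars are extremal for very large $n$; see also \cite{PR,CLZ}. Let $n_0(k,t,s)$ be the least integer such that, for all $n\ge n_0(k,t,s)$, every extremal family is a union of $s$ full $t$-stars. The closest predecessor of our work is the following theorem.

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thmfk}
There is an absolute constant $C$ such that, if $k>t\ge2$, $n>2k+C(k-t)t^{4/5}s^{1/5}\log_2n$ and $n>2k+C(k-t)s\log_2^4n$, then every extremal family is a union of $s$ Frankl families.
\end{thm}

We remove the first condition, and replace the second by one with the optimal leading constant.

\begin{thm}\label{thmmain}
For every $\eps>0$ there is $C$ such that the following holds. If $k>t\ge2$, $s\ge1$, $n\ge2k$ and
$$n\ge\big((2+\eps)s+C\big)(k-t+1),$$
then every extremal family is a union of $s$ Frankl families.
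\end{thm}

For every value of $k-t$ and all large $s$, the conclusion fails for some $t$ at $n=(2s-1)(k-t+1)$; see Proposition~\ref{proplower}. The assumption $n\ge2k$ is a normalization, since taking complements replaces $(k,t)$ by $(n-k,n-2k+t)$. When there is room for it, the supports of the $s$ Frankl families may be taken disjoint \cite{FK}.

Next, we determine the threshold in the Hajnal--Rothschild theorem. We do so asymptotically in all cases, and exactly when $s$ is at least polynomial in $k$.

\begin{thm}\label{thmasym}
Uniformly over $k>t\ge2$, as $s+t\to\infty$,
$$n_0(k,t,s)=(1+o(1))\max\big\{t(k-t+1),\ s(k-t+1)+t\big\}.$$
\end{thm}

\begin{thm}\label{thmexact}
There is an absolute constant $C$ such that, for $k>t\ge2$ and $s\ge k^C$,
$$n_0(k,t,s)=(s+1)(k-t+1)+t.$$
\end{thm}

Some relation between $s$ and $k$ is needed here: for fixed $s$ and $t$, the formula is false for all large $k$ (Proposition~\ref{proplower}). We do not determine the exact value of $n_0$ in that range, and we have not tried to optimize $C$.

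Theorem~\ref{thmmain} and the upper bound in Theorem~\ref{thmasym} come from one statement.

\begin{thm}\label{thmgen}
For every $\eps>0$ there is $m_0$ with the following property. Let $k>t\ge2$, $n\ge2k$, $n\ge m_0(k-t+1)$, and put $M=\max_i|\m D_i|$. Suppose that every $i$ with $|\m D_i|\ge(1-\eps)M$ satisfies
\begin{align*}
t+2i&\ge(1+\eps)s(i+1)&&\text{if }i>0,\\
n-t-2i&\ge(1+\eps)s(k-t-i+1)&&\text{if }i<k-t.
\end{align*}
Then every extremal family is a union of $s$ Frankl families, each of size at least $(1-\eps)M$.
\end{thm}

The proof starts with a version of the iterative spread approximation of \cite{FK}, which builds on \cite{KZ}. Near the threshold, $s+1$ sets may have to fill almost all of $[n]$, and the spread lemma is too wasteful. We replace it by a statement that loses only a factor $1+\eps$ in density. It combines the fragments of \cite{ALWZ,PP} with an inequality of Talagrand \cite{T}. We must also handle families that resemble a $(t-1)$-intersecting Frankl family, since these are the competing examples at the threshold.

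\subsection{Organization of the paper}
Section~\ref{secprelim} contains notation and tools, and Section~\ref{seclower} the lower bounds. The proof is outlined in Section~\ref{secout}. Section~\ref{seccoarse} gives a coarse approximation of an extremal family. Section~\ref{secfine} refines it to almost $s$ nearly full Frankl families. Section~\ref{secmain} completes the proofs.

\section{Spheres and spread families}\label{secprelim}
Throughout,
$$d=k-t,\qquad D=d+1,\qquad m=n/D.$$
Outside Section~\ref{seclower} we assume that $t\ge2$, $n\ge2k$ and $m$ is large. We fix $\eps\in(0,1/2]$ and put $\eta=\eps/100$. Asymptotic notation refers to $m\to\infty$ and is uniform in the other parameters. The letter $C$ and the implied constants may depend on $\eps$. We also put
$$\kappa_1=10^{-3},\quad\kappa_2=10^{-8},\quad\kappa_3=10^{-11},\quad\tau=m^{-10^{-6}},\quad\omega=m^{10^{-15}}.$$
The \emph{mass} of a family $\g$ is $\|\g\|=|\g|/M$, where $M=\max_i|\m D_i|$. Two $k$-sets are \emph{far} if $|F\cap F'|<t$, or equivalently $|F\sd F'|\ge2d+2$. A \emph{$q$-random} set contains each element independently with probability $q$.

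\subsection{Spheres}
For $X\subset[n]$, let $S(X,\rho)$ and $B(X,\rho)$ be the families of $k$-sets $F$ with $|F\sd X|=\rho$ and $|F\sd X|\le\rho$, respectively. By a \emph{sphere} we mean a non-empty $S(X,\rho)$. Its \emph{sides} are the inside $V_1=X$ and the outside $V_2=[n]\setminus X$. The \emph{flip set} of a member $F$ is $F\sd X$. The flip sets are exactly the sets with $j_x$ elements in $V_x$ for $x=1,2$, where $j_1+j_2=\rho$ and $j_1-j_2=|X|-k$. We call $(j_1,j_2)$ the \emph{profile}.

A \emph{ball} is a non-empty $B(X,d)$ with $|X|\equiv t\pmod2$. The balls are precisely the Frankl families: $\m D_i=B([t+2i],d)$, and its outer sphere has profile $(i,d-i)$.

\begin{lem}\label{lemsphere}
Let $S=S(X,\rho)$ be a sphere.
\begin{itemize}
\item[(i)] If $\rho\le d+1$, then $|S(X\sd\{v\},\rho+1)|\ge\frac m4|S|$ for some $v$. Hence $\|S\|\le(4/m)^{d-\rho}$ for $\rho\le d$, and $\binom nk\ge m^2M/17$.
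\item[(ii)] If $\rho>d$ and $\g\subset S$, then $|\g|\le m|\g\cap S(X\sd\{v\},\rho-1)|$ for some $v$.
\item[(iii)] If $\rho=d$ and $j_x\ge(1+\eta)|V_x|/m+y$ with an integer $y\ge0$, then $\|S\|\le(1+\eta/2)^{-y-1}$. This holds for any fixed $\eta\in(0,1)$.
\item[(iv)] If $\ell\ge1$, $|\rho-d|\le\ell$, $\|S\|\ge m^{-\ell}$ and $j_x>\ell\omega$, then $j_x\le(1+2\eta)|V_x|/m$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Moving an element into $V_1$ and raising $j_1$ by one multiplies the size by $\frac{|V_1|+1}{j_1+1}(1-\frac{j_2}{|V_2|})$, and symmetrically for $V_2$. The second factor is at least $1/2$, as $\rho\le k\le n-k$. For one of the two sides the first factor is at least $\frac{n+2}{\rho+2}\ge m/2$.

(ii) Some side has $|V_x|/j_x\le n/\rho\le m$. Take the element of this side that lies in the most flip sets of $\g$.

(iii) By symmetry let $x=1$, and write $a=|V_1|=t+2j_1$ and $b=|V_2|$. Passing to the profile $(j_1-1,j_2+1)$ multiplies the size by
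$$\frac{j_1(a-j_1)}{a(a-1)}\cdot\frac{(b+2)(b+1)}{(j_2+1)(b-j_2+1)}\ge\frac{j_1}a\Big(1-\frac{j_1}a\Big)m\ge1+\frac\eta2.$$
Here we used $j_2+1=D-j_1\le b/m$ and $(1+\eta)/m\le j_1/a\le1/2$. The step can be made $y+1$ times, and the resulting sphere has mass at most $1$.

(iv) At most $\ell$ applications of (i) or (ii) lead to a sphere of radius $d$ and mass at least $m^{-2\ell}$. Each changes $j_x$ and $|V_x|$ by at most one. Now (iii) gives $j_x\le(1+\eta)|V_x|/m+C\ell\log m$.
\end{proof}

The \emph{slack} of two spheres $S(X,\rho)$ and $S(X',\rho')$ is the integer $h$ defined by
$$|X\sd X'|+\rho+\rho'=2d+2+2h.$$
Members of these spheres with flip sets $G$ and $G'$ are far if and only if at most $h$ elements lie in two or more of the sets $X\sd X'$, $G$, $G'$. If $\rho=d$ and the profiles are $(j_1,j_2)$ and $(j_1',j_2')$, then comparing $|X|$ with $|X'|$ gives
\begin{equation}\label{eqside}
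|(X\sd X')\cap V_x|=j_x-j_x'+1+h\le j_x+1+h,
\end{equation}
where $V_1,V_2$ are the sides of the first sphere.

\subsection{Spread families}
A family $\m Q$ is \emph{$\lambda$-spread} if every set $Y$ lies in at most $\lambda^{-|Y|}|\m Q|$ of its members. For $\ell\ge1$ and $1<\lambda\le m/2$, a \emph{$(\lambda,\ell)$-piece} is a subfamily $\m P$ of a specified sphere $S(X,\rho)$ such that $|\rho-d|\le\ell$, $\|\m P\|\ge m^{-\ell}$, and the flip sets of $\m P$ form a $\lambda$-spread family. By Lemma~\ref{lemsphere}(i), a subfamily of $S(X,d)$ of mass at least $m^{-\kappa}$, where $0<\kappa\le1/2$, is an $(m^{1-\kappa}/4,1)$-piece.

\begin{obs}\label{obsspread}
Let $\ell\ge1$ be an integer and let $\g\subset B(X,d+\ell)$ have mass $g\ge4(4/m)^\ell$. Then $\g$ has a subfamily with $\lambda$-spread flip sets in a sphere of some radius $\rho\le d+\ell$, of mass at least $g\lambda^{\rho-d-\ell}/(4\ell)$. If $\rho\le d$, then $(m/4\lambda)^{d-\rho}\le4\ell\lambda^\ell/g$.
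\end{obs}
\begin{proof}
The radii up to $d-\ell$ carry mass at most $g/2$, so one sphere around $X$ carries mass at least $g/(4\ell)$. Take a maximal set $Y$ that lies in at least a $\lambda^{-|Y|}$ fraction of the corresponding flip sets. Keep these sets and move the center to $X\sd Y$. The last claim follows from Lemma~\ref{lemsphere}(i).
\end{proof}

\subsection{Two probabilistic tools}
The following bounds are standard consequences of the eigenvalues of the Johnson scheme \cite{GM}. For one side, the relevant ratios are $l/(|V|-l)$ and $\frac{l(|V|-|W|)}{|W|(|V|-l)}$. For two sides the operators are tensor products.

\begin{lem}\label{lemeig}
Let $f,f'$ be functions on the sets having $l_x\le|V_x|/2$ elements in $V_x$, $x=1,2$.
\begin{itemize}
\item[(i)] For a uniformly random pair $U,U'$ of disjoint such sets,
$$|\Cov(f(U),f'(U'))|\le2\max_x\frac{l_x}{|V_x|}\sqrt{\Var f\,\Var f'}.$$
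\item[(ii)] Let $W$ be uniformly random with prescribed sizes $|W\cap V_x|\ge l_x$. The average of $f$ over the subsets of $W$ has variance at most $\max_x\frac{l_x}{|W\cap V_x|}\Var f$.
\end{itemize}
\end{lem}

The next lemma is a form of Talagrand's one-sided inequality \cite{T}. We include a proof by Marton's coupling method \cite{Ma}. One of the two sets $W_x$ may be absent.

\begin{lem}\label{lemtal}
Let $\m A$ consist of an $\alpha$ fraction of the subsets of $W_1\sqcup W_2$ with $l_x$ elements in $W_x$. Let $P$ contain the elements of $W_x$ independently, with probability at least $(1+\eta)l_x/|W_x|$. Then
$$\Pr\big[|A\setminus P|\ge L\text{ for all }A\in\m A\big]\le4(1+\eta)^{-L}/\alpha.$$
\end{lem}
\begin{proof}
Let $\mu$ be the product measure with marginals $p_v=l_x/|W_x|$ on $W_x$. A binomial variable with integer mean has this mean as its median. So the up-closure $\m A^\uparrow$ satisfies $\mu(\m A^\uparrow)\ge\alpha/4$.

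Let $q_v=\Pr[v\in P]$ and let $\beta>0$ be the probability in question. Generate $A$ from $\mu$ conditioned on $\m A^\uparrow$, and $P$ conditioned on the event in question, one element at a time, using common uniform variables. If $a_v,b_v$ are the conditional probabilities of including $v$, then $L\le\E|A\setminus P|=\E\sum_v(a_v-b_v)_+$. For $\sigma=\ln(1+\eta)$, the binary relative entropy satisfies
$$\mathrm{KL}(a\|p)\ge\sigma a-p(e^\sigma-1),\qquad\mathrm{KL}(b\|q)\ge-\sigma b+q(1-e^{-\sigma}).$$
Hence $\mathrm{KL}(a_v\|p_v)+\mathrm{KL}(b_v\|q_v)\ge\sigma(a_v-b_v)_+$. The chain rule gives $\sigma L\le-\ln\mu(\m A^\uparrow)-\ln\beta$.
\end{proof}

\section{Lower bounds}\label{seclower}
\begin{prop}\label{proplower}
Let $k>t\ge2$.
\begin{itemize}
\item[(i)] We always have $n_0(k,t,s)\ge(s+1)D+t$.
\item[(ii)] If $s\le t$ and $t\to\infty$, then $n_0(k,t,s)\ge(1-o(1))tD$.
\item[(iii)] If $t=2s-2\ge3d$ and $n=(2s-1)D$, then no union of $s$ Frankl families is extremal.
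\item[(iv)] For fixed $s,t$ and all large $k$, the inequality in (i) is strict.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $n=(s+1)D+t-1$, and take the $k$-subsets of $[n-1]$ that contain $[t-1]$. This family has $\nu\le s$ and size $\binom{(s+1)D-1}D=s\binom{n-t}d$. So it is at least as large as any union of $s$ stars, and it contains no full star.

(ii) Fix $\eps\le1/4$ and let $n=t+\lfloor(1-\eps)td\rfloor$. Then
$$\frac{|\m D_1|}{|\m D_0|}\ge\frac{(t+2)d(n-t-d)}{(n-t)(n-t-1)}\ge\frac{1-o(1)}{1-\eps}.$$
Also $s|\m D_1|/\binom nk\le t(t+2)(2/3)^{t+1}=o(1)$. So a union of $s$ random copies of $\m D_1$ has expected size $(1-o(1))s|\m D_1|>s|\m D_0|$.

(iii) Let $\g=\{F:|F\cap[t+3]|\ge t+1\}$. Far members of $\g$ miss disjoint pairs of $[t+3]=[2s+1]$, so $\nu(\g,t)\le s$. Since $n=(t+1)D$, we have $M=\binom{n-t}d$ by \cite{W}. Therefore
$$\frac{|\g|}{sM}\ge\frac{(t+3)\binom{n-t-3}{d-1}}{\binom{n-t}d}=\frac{(t+3)td(td+1)}{(t+1)((t+1)^2d^2-1)}>1.$$
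Indeed, the numerator exceeds the denominator by $dt^2-3d^2t+3dt-d^2+t+1$.

(iv) Let $n=(s+1)D+t$ and $|X|=(s+1)r-(t-1)\binom{s+1}2-1$. The family $\{F:|F\cap X|\ge r\}$ has $\nu\le s$. Letting first $k$ and then $r$ tend to infinity, its density tends to $1/2$. A union of $s$ stars has density at most $s(s+1)^{-t}+o(1)\le1/4+o(1)$.
\end{proof}

\section{Proof outline}\label{secout}
From now on $\ff$ is an extremal family, and one of the following holds.
\begin{itemize}
\item[(H1)] The hypothesis of Theorem~\ref{thmgen}. In other words, if a ball has mass at least $1-\eps$ and its outer sphere has $j_x\ge1$, then $|V_x|\ge(1+\eps)s(j_x+1)$.
\item[(H2)] $k\le\omega$ and $(s+1)D+t\le n\le3sD$. In this case we take $\eps=1/2$.
\end{itemize}
Applying (H1) to a largest ball gives $s\le m/(1+\eps)$. Under (H2) we have $s<m$.

Let $\delta\le\eta/4$ be a positive constant that is sufficiently small in terms of $\eps$. A ball $B$ is \emph{dense} if $\|\ff\cap B\|\ge1-\delta$. Under (H2), all dense balls and all largest balls are stars, by Lemma~\ref{lemsphere}(iii).

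Let $\g$ be a union of $r\le s$ balls, and add $s-r$ randomly permuted largest balls to it. By extremality and Lemma~\ref{lemsphere}(i),
\begin{equation}\label{eqlower}
\|\ff\|\ge\|\g\|+(s-r)(1-17/m).
\end{equation}

The proof has three stages. In the first, we develop a random procedure that produces far sets from spread pieces. We use it to show that almost all of $\ff$ lies within distance $d+O(1)$ of $s$ centers.

In the second, we split $\ff$ into heavy parts of spheres of radius $d+1$, heavy parts of spheres of radius $d$, and a remainder. Each part gives almost as many far sets as its mass, and gives noticeably more unless it is nearly a union of balls. This yields $s-m^{1-\kappa_3}$ dense balls.

In the third, we show that far sets found outside the dense balls can be extended by one set from every dense ball. This forces $s$ dense balls and nothing else.

\section{Coarse approximation}\label{seccoarse}
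Put $q=(1+10\eta)/m$ under (H1), and $q=0$ under (H2).

\subsection{Kernels}
\begin{lem}\label{lemkernel}
Let $\m Q$ be the family of flip sets of a $(\lambda,\ell)$-piece. Let $Q\in\m Q$ be uniform, and let $P$ be an independent $q$-random subset of $[n]$. With probability at least $1-m^{-10}$, there is $G\in\m Q$ such that $G\subset P\cup Q$ and $|G\setminus P|\le3\ell\omega$.
\end{lem}
\begin{proof}
Call a side \emph{long} if $j_x>\ell\omega$, and \emph{short} otherwise. If (H2) holds or no side is long, take $G=Q$. Otherwise we apply Lemma~\ref{lemsphere}(iv) and Chernoff's bound. Except with probability $e^{-\omega/C}$, the set $P\setminus Q$ has at least $\lceil(1+\eta)j_x\rceil$ elements on each long side. So we may replace $P$ by a uniformly random set $P'$, disjoint from $Q$, with exactly these sizes.

Now let $Q$ be uniform among all flip sets of the sphere. Call it \emph{bad} if $Q\in\m Q$ and the required $G$ does not exist. Condition on the part of $Q$ on the short sides and on $Q\cup P'$. Let $W$ be the part of $Q\cup P'$ on the long sides, and let $\m A$ consist of the long parts of the bad sets $Q$. Let $\alpha$ be its density.

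Any two members of $\m A$, equal or not, share more than $\ell\omega$ elements. Otherwise one would serve as $G$ for the other. Apply Lemma~\ref{lemtal} with $L=\ell\omega$ and inclusion probabilities $1-j_x/|W_x|$. The complement of the random set contains a member of $\m A$ with probability at least $\alpha/4$, and then the event of that lemma occurs. So $\alpha\le4(1+\eta)^{-\ell\omega/2}$.

Finally, $\m Q$ has density at least $m^{-2\ell}$ in its sphere by Lemma~\ref{lemsphere}. Conditioning on $Q\in\m Q$ thus multiplies the bound by at most $m^{2\ell}$.
\end{proof}

\subsection{Tasks and conflicts}
We construct far sets by the following procedure. We are given a list of \emph{tasks}. A task $a$ has a sphere $S(X_a,\rho_a)$ and an integer \emph{demand} $J_a\ge1$, and the total demand is at most $s+\eta m$. Each element of $[n]$ is independently put into at most one of the \emph{slots} $P_a$, and it goes to $P_a$ with probability $J_aq$. With probability at least $\eta$ it goes to no slot.

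The tasks are divided into \emph{groups}. A group sees only its own slots and its own independent randomness. For each of its tasks it chooses a \emph{kernel} $E_a\subset[n]$. The task either \emph{fails}, in which case $E_a=\emptyset$, or supplies $J_a$ members of $\ff\cap S(X_a,\rho_a)$ whose flip sets lie in $P_a\cup E_a$. We say that the task has \emph{parameters} $(\theta,L)$, with $L\ge1$, if
$$\rho_a\ge d-L,\quad|E_a|\le L,\quad J_aq\le\theta,\quad\Pr[Y\subset E_a\mid\text{slots}]\le\theta^{|Y|}\ \text{ for all }Y.$$
Two tasks \emph{conflict} if they supply two sets, one each, that are not far.

A $(\lambda,\ell)$-piece of $\ff$ defines a task of demand $1$ that forms a group by itself. We use Lemma~\ref{lemkernel} and take $E_a=G\setminus P_a\subset Q$. This task has parameters $(1/\lambda,3\ell\omega)$ and fails with probability at most $m^{-10}$.

\begin{lem}\label{lemconf}
Suppose that tasks $a,b$ from different groups have parameters $(\theta,L)$, and that their spheres have slack $h\ge0$. Put $\beta=C\theta(1+\frac L{h+1})$ with a suitable constant $C$. They conflict with probability at most $\beta$ if $h=0$, and at most $\beta^{\max\{2,h/2\}}$ if $h\ge1$.
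\end{lem}
\begin{proof}
We may assume $\beta<1$. Put $Z=X_a\sd X_b$, so that $|Z|\le2(h+1+L)$. Let $W_a=P_a\cup E_a$ and $\Lambda_a=W_a\cap(Z\cup E_b)$, and define $W_b,\Lambda_b$ symmetrically. Since the slots are disjoint, a conflict requires $|\Lambda_a\cup\Lambda_b|>h$.

Given all the data of the group of $b$, we have $\Pr[Y\subset W_a]\le\theta_1^{|Y|}$, where $\theta_1=2\theta/\eta$. Thus
$$\Pr[|\Lambda_a|\ge y]\le\big(e(|Z|+L)\theta_1/y\big)^y,$$
and likewise for $\Lambda_b$. Taking $y=\lceil(h+1)/2\rceil$ settles all cases except $h=1$.

Let $h=1$. The events $|\Lambda_a|\ge2$ and $|\Lambda_b|\ge2$ have probability $O((L\theta)^2)$. Otherwise a conflict requires some $v\in\Lambda_a\setminus\Lambda_b$ and $v'\in\Lambda_b\setminus\Lambda_a$. The event $W_b\cap Z\ne\emptyset$ depends only on the group of $b$. So the case $v'\in Z$ has probability $O((L\theta)^2)$, and so does the case $v\in Z$.

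In the remaining case both $E_a\cap P_b$ and $E_b\cap P_a$ are non-empty. Given the slots, these two events are independent. The first has probability at most
$$\xi_a=\sum_{v\in P_b}\Pr[v\in E_a\mid\text{slots}].$$
The weights in this sum depend only on the slots of the group of $a$. Each is at most $\theta$, and their sum over $[n]$ is at most $L$. Hence $\E\xi_a^2\le2(L\theta_1)^2$, and by Cauchy--Schwarz $\E\xi_a\xi_b=O((L\theta)^2)$.
\end{proof}

\subsection{Iterative approximation}
\begin{lem}\label{lemcoarse}
There is a constant $\ell_0$ such that, for every power of two $\ell\ge\ell_0$, all of $\ff$ except mass $m^{-\ell/100}$ is covered by $s$ families $B(X,d+\ell)$.
\end{lem}
\begin{proof}
For $\ell\ge d$, use a maximal collection of pairwise far sets as the centers. We now pass from $\ell$ to $\ell/2$. Put $\lambda=m^{1/100}$.

While the covered part has mass at least $\lambda^{-\ell}$, apply Observation~\ref{obsspread} with $g\ge\lambda^{-\ell}/s$. It gives a $(\lambda,\ell)$-piece of radius at least $d-\ell/20$, which we remove. In the end the pieces cover all of $\ff$ except mass $2\lambda^{-\ell}\le\lambda^{-\ell/2}$.

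Take a maximal list of these pieces, with repetitions allowed, in which all pairwise slacks are at least $\ell/10$. By Lemma~\ref{lemconf}, two of its tasks conflict with probability at most $(C\omega/\lambda)^{\ell/20}\le m^{-3}$. So the list has length at most $s$, as otherwise we would find $s+1$ pairwise far sets.

Every piece, in $S(X,\rho)$ say, has slack less than $\ell/10$ with a member of the list, in $S(X',\rho')$ say. Then
$$|X\sd X'|+\rho<2d+2+\ell/5-\rho'\le d+\ell/2.$$
So the piece lies in $B(X',d+\ell/2)$.
\end{proof}

\begin{cor}\label{corpiece}
Fix $\kappa\in(0,1)$. Every $\g\subset\ff$ of mass at least $m^{-\ell}$, where $\ell\ge1$, contains an $(m^{1-\kappa},C_\kappa\ell)$-piece.
\end{cor}
\begin{proof}
Use Lemma~\ref{lemcoarse} with the least admissible $\ell'\ge200\ell$. Some $B(X,d+\ell')$ contains mass at least $m^{-\ell}/(2s)$ of $\g$. Observation~\ref{obsspread} gives a spread subfamily with $d-\rho\le3\ell'/\kappa$ and mass at least $m^{-5\ell'/\kappa}$.
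\end{proof}

\section{Fine-grained structure}\label{secfine}
\subsection{Families that are sparse in every ball}
For $1\le u\le s+1$ put $N(u)=\lfloor(1+\delta)(u-1)\rfloor+1$. A list of $N(u)$ pieces \emph{produces $u$} if, with probability at least $0.9$, its tasks supply $u$ pairwise far sets. By Markov's inequality, this holds whenever the expected number of failures and conflicting pairs is $o(u)$.

\begin{lem}\label{lemsparse}
Fix $\kappa\in[\kappa_3/10,\kappa_1]$. Let $\g\subset\ff$ have mass less than $m^{-\kappa}$ in every sphere of radius $d$. If $1\le u\le s+1$ and $\|\g\|\ge um^{-\kappa/2}$, then some list of $(m^{1-\kappa/10},O(1))$-pieces of $\g$ produces $u$.
\end{lem}
\begin{proof}
We may assume $\|\g\|\le2m$. By Lemma~\ref{lemsphere}, $\g$ has mass $O(m^{-\kappa})$ in every $B(Y,d)$ and $O(m^{1-\kappa})$ in every $B(Y,d+1)$. By Corollary~\ref{corpiece}, at least half of $\g$ splits into $(m^{1-\kappa/10},\ell)$-pieces with $\ell=O(1)$.

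We cluster the pieces by the usual region-growing argument. Pick a piece, with center $X$. Let $g_i$ be the total mass of the pieces whose centers are within distance $i(2\ell+4)$ of $X$. Since $m^{-\ell}\le g_i\le2m$, some $i=O(1)$ has $g_{i+1}\le m^{\kappa/10}g_i$. Make the pieces counted in $g_i$ a cluster with center $X$, discard the other pieces counted in $g_{i+1}$, and repeat with the rest. Pieces from different clusters have positive slack.

In each cluster, keep only the pieces with the heaviest pair $(\rho,z)$, where $\rho$ is the radius and $z=O(1)$ is the distance from the center of the piece to $X$. The retained mass is at least $um^{-0.6\kappa}/C$.

Fix a cluster and put $y=z+\rho-d$. Pieces with centers $X\sd T$ and $X\sd T'$ have slack $y-1-|T\cap T'|$. If $y\le0$, the whole cluster lies in $B(X,d)$. Otherwise, fix $T$. The pieces having negative slack with it lie in the families $B(X\sd Y,d)$ with $Y\subset T$, $|Y|=y$. Those having slack zero lie in the families $B(X\sd Y,d+1)$ with $Y\subset T$, $|Y|=y-1$. In all cases, these two classes have mass $O(m^{-\kappa})$ and $O(m^{1-\kappa})$, respectively.

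Choose $N(u)$ retained pieces independently, with probability proportional to mass. By Lemma~\ref{lemconf}, a given pair conflicts with probability at most
$$\frac{Cm^{0.6\kappa}}u\big(m^{-\kappa}+m^{1-\kappa}\cdot\omega m^{\kappa/10-1}\big)+C\omega^2m^{\kappa/5-2}=o(1/u).$$
So some choice of the list produces $u$.
\end{proof}

\subsection{Hubs}
A \emph{hub} is a family $\m H\subset\ff\cap S(X,d+1)$ of mass $g\ge m^{1-\kappa_1}$. Let $f$ be the indicator function of its flip sets among all flip sets of the sphere, and let $\alpha=\E f$. Put $w=\min_x|V_x|/j_x\le m$, and call a side \emph{narrow} if it attains the minimum. An element $v$ of a narrow side lies in a $1/w$ fraction of all flip sets, and the corresponding $k$-sets belong to the ball $B(X\sd\{v\},d)$. Hence
\begin{equation}\label{eqhub}
\frac g{\alpha w}\le\|B(X\sd\{v\},d)\|\le1.
\end{equation}

Split each $j_x\ge2$ into $\lfloor j_x/2\rfloor$ and $\lceil j_x/2\rceil$, and leave $j_x=1$ as it is. This gives between two and four \emph{positions}, each with a side and a size. A \emph{gadget} consists of four \emph{cells} for each position. The cells are pairwise disjoint sets of the prescribed side and size. A \emph{selection} is the union of one cell from each position, so it is a flip set. The \emph{value} $\phi$ of the gadget is the largest number of disjoint selections with $f=1$. For a uniformly random gadget, $\E\phi\ge4\alpha$.

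We may also \emph{trim} a side with $j_x=1$, that is, replace it by a subset with at least $w-1$ elements before choosing the gadget. Let $\capa(\m H)$ be the maximum of $w\,\E\phi/4$ over all trimmings, including the trivial one. Then
$$g\le\alpha w\le\capa(\m H)\le w.$$
The next lemma shows that a hub supplies almost $\capa(\m H)$ far sets. The use of eigenvalues to concentrate the number of useful members of a random matching follows \cite{FK22}.

\begin{lem}\label{lemsupply}
Let $N=\lfloor m^{0.9}\rfloor$ and $1\le J\le(1-m^{-0.02})\capa(\m H)/N$, with $JN\le s+\eta m$. There is a group of $N$ tasks on the sphere of $\m H$, each with demand $J$ and parameters $(2m^{-0.9},Cm^{0.1}\omega)$. Each of them fails with probability $O(m^{-0.05})$, and all sets supplied by the group are pairwise far.
\end{lem}
\begin{proof}
Distribute the elements outside the slots of the group uniformly and independently among its $N$ tasks. Together with the slots, this partitions $[n]$ into $N$ blocks. Each block $W$ is $(1/N)$-random, and, given $W$, its slot $P$ is a $JqN$-random subset of $W$. We look for $J$ disjoint flip sets of $\m H$ inside $W$, and the kernel is their union minus $P$. All flip sets supplied by the group are then disjoint, so the $k$-sets are far. The bound on $\Pr[Y\subset E_a\mid\text{slots}]$ is also immediate.

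Use an optimal trimming. With probability $1-O(m^{-1})$, the block $W$ contains at least a $(1-m^{-0.03})/N$ fraction of each side that carries flips. In that case choose
$$T=\Big\lfloor(1-m^{-0.03})\frac{w-1}{4N}\Big\rfloor=O(m^{0.1})$$
disjoint gadgets in $W$ at random. Over the choice of $W$ and of the gadgets, their total value has mean at least $J+m^{0.079}/2$. By Lemma~\ref{lemeig}(i) its variance is $O(T+T^2/w)=O(m^{0.1})$. By the inequalities of Chebyshev and Markov, with probability $1-O(m^{-0.05})$ the block $W$ is such that the total value is at least $J$ with conditional probability at least $1/2$.

Fix such a $W$. There are at most $C^T$ patterns for picking $J$ disjoint selections from $T$ gadgets. So one fixed pattern gives $J$ flip sets of $\m H$ with probability at least $C^{-T}/2$. The union of these selections is uniformly distributed among the subsets of $W$ with $Jj_x$ elements on side $x$.

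Call a side long if $j_x>\omega$; there is none under (H2). By Lemma~\ref{lemsphere}(iv), on a long side $JqN\ge(1+\eta)Jj_x/|W\cap V_x|$. Apply Lemma~\ref{lemtal} to the long parts of the successful unions. With probability $1-O(m^{-1})$, one of them has at most $Cm^{0.1}$ elements outside $P$. The other sides add at most $2J\omega$ elements to the kernel.
\end{proof}

If the capacity is close to the mass, the hub is highly structured. This is a weak form of the Friedgut--Kalai--Naor theorem (cf.\ \cite{Fil}), which we prove directly.

\begin{lem}\label{lemhub}
Suppose that $g\ge m^{1-\kappa_2}$ and $\capa(\m H)\le(1+\tau)g$. Then one of the following holds.
\begin{itemize}
\item[(a)] Some $j_x$ equals $1$, and at most $(1+\tau^{1/5})g$ balls cover all of $\m H$ except mass $\tau^{1/5}g$.
\item[(b)] We have $\alpha\ge1-\tau^{1/4}$ and $w\le(1+\tau^{1/5})g$, and a narrow side has $j_x\ge2$.
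\end{itemize}
\end{lem}
\begin{proof}
Note that $\alpha w\le(1+\tau)g$. If $\alpha\ge1-\tau^{1/4}$, then $w\le(1+\tau^{1/5})g$. Either (b) holds, or a narrow side has $j_x=1$. In the latter case its $w$ elements give $w$ balls that cover $\m H$. So assume $\alpha<1-\tau^{1/4}$.

Take an untrimmed random gadget. Any fixed partition of its cells into four selections has on average $4\alpha$ selections with $f=1$, and never more than $\phi$. Since $\E\phi-4\alpha\le4\tau$, with probability $1-O(\tau)$ all these partitions give the same count. Call such a gadget \emph{balanced}. In a balanced gadget, swapping the cells in one position between two disjoint selections preserves the sum of their values of $f$. So replacing one given cell by another has the same effect on $f$ in any two selections whose remaining cells are all different.

Number the cells in each position from $1$ to $4$, and let $Q_i$ be the selection made of the $i$-th cells. Let $y\ne y'$ be positions. Let $\m E$ be the event that $f(Q_1)$ changes when its $y$-cell is replaced by that of $Q_2$. Let $\m E'$ be the event that $f(Q_3)$ changes when its $y'$-cell is replaced by that of $Q_4$. Write $\zeta_y$ and $\zeta_{y'}$ for their probabilities.

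These events cannot both occur in a balanced gadget. Indeed, consider the four selections that use cell $1$ or $2$ in position $y$, cell $3$ or $4$ in position $y'$, and cell $2$ elsewhere. On them $f$ would be a sum of non-constant functions of the $y$-cell and of the $y'$-cell, and would take three values. By Lemma~\ref{lemeig}(i),
$$\zeta_y\zeta_{y'}=O(\tau+1/w)=O(\tau).$$

Let $\sigma_x$ be the expected variance of $f$ when the flips on side $x$ vary and the others are fixed. By Lemma~\ref{lemeig}(i), replacing all flips on side $x$ by a random disjoint set changes $f$ with probability at least $\sigma_x$. If $y$ is a position on side $x$, such a replacement can be made in at most three steps, each exchanging as many elements as a $y$-cell has. So $\sigma_x\le3\zeta_y$. It follows that $\sigma_x=O(\sqrt\tau)$ if $j_x\ge2$, and that $\sigma_1\sigma_2=O(\tau)$. Consequently, outside a set of measure $O(\sqrt\tau)$, the function $f$ agrees with a Boolean function that is constant or depends only on the single flip on a side with $j_x=1$.

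Since $m^{-\kappa_2}\le\alpha<1-\tau^{1/4}$, that function is not constant. Let $Z\subset V_x$ be the set where it equals $1$. The balls $B(X\sd\{v\},d)$, $v\in Z$, cover all but a $\tau^{1/3}$ fraction of $\m H$. Also, $f$ has average at least $1-\tau^{1/3}$ on the flip sets that meet $Z$. Trimming $V_x$ to its $\lfloor w\rfloor$ most popular elements gives
$$\capa(\m H)\ge(1-\tau^{1/3})\min\{|Z|,w-1\}.$$
As $\capa(\m H)\le(1+\tau)\alpha w<(1-\tau^{1/3})(w-1)$, we get $|Z|\le(1+\tau^{1/5})g$. So (a) holds.
\end{proof}

\subsection{Finding almost all the balls}
\begin{prop}\label{propalmost}
One of the following holds.
\begin{itemize}
\item[(A)] There are at least $s-m^{1-\kappa_3}$ dense balls. Under (H2), moreover, no $(t-1)$-set lies in the centers of more than $3m^{1-\kappa_2}$ of them.
\item[(B)] (H2) holds, $n-t+1\le(1+\tau^{1/5})sD$, and $\ff$ contains at least a $1-\tau^{1/4}$ fraction of the $k$-sets through some $(t-1)$-set $U$.
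\end{itemize}
\end{prop}
\begin{proof}
Choose $\ff_0\subset\ff$ of size $\min\{|\ff|,sM\}$, including as many sets as possible from a sphere of radius $d+1$ in which $\ff$ is heaviest. By \eqref{eqlower}, $s-17\le\|\ff_0\|\le s$. Repeatedly remove from $\ff_0$ its heaviest intersection with a sphere of radius $d+1$. This gives families $\m H_1,\m H_2,\dots$ with masses $g_1\ge g_2\ge\cdots$.

Let $\kappa\in\{\kappa_1,\kappa_2\}$. Stop after the last hub $\m H_H$ of mass at least $m^{1-\kappa}$, so that $H\le m^\kappa$. From what is left, repeatedly remove intersections with spheres of radius $d$ that have mass at least $m^{-\kappa/100}$. Let $b$ be the number of these pieces. By Lemma~\ref{lemsparse} with $u=s+1$, the final remainder has mass less than $(s+1)m^{-\kappa/200}$. We claim that
\begin{equation}\label{eqcap}
\sum_{i\le H}\capa(\m H_i)+b\le s+m^{1-\kappa/5}.
\end{equation}

Suppose not. Using the pieces and Lemma~\ref{lemsupply}, form a list of tasks with total demand between $s+m^{1-\kappa/5}/2$ and $s+\eta m$. The expected demand of the failed tasks is $O(m^{0.95})$.

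Two different hubs have positive slack. So do a hub with center $X$ and a piece. Otherwise the center of the piece would be at distance $1$ from $X$, so the piece would lie in $S(X,d-1)$, which has mass at most $4/m$. By Lemma~\ref{lemconf}, the expected number of conflicting pairs of positive slack is $O(m^2\cdot m^{-1.6}\omega^2)$. Each is resolved by discarding $O(m^{0.1})$ sets.

It remains to treat pairs of pieces of slack zero, that is, with centers at distance $2$. Call such pieces neighbors. For any set $Y$, at most $\Delta=2m^{1-0.99\kappa}$ pieces have their center at distance $1$ from $Y$, since they lie in $S(Y,d+1)\cup S(Y,d-1)$. Two pieces with centers at distance $4$ have at most $6$ common neighbors. If the distance is $2$, the center of a common neighbor is at distance $1$ from one of the two midpoints, so there are at most $2\Delta$ of them. At larger distances there are none.

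The list has at most $2m$ pieces, so the squares of their degrees sum to $O(m^2\Delta)$. By Cauchy--Schwarz there are $O(m^{3/2}\Delta^{1/2})$ neighboring pairs. Each conflicts with probability $O(\omega m^{\kappa/100-1})$, which gives $O(m^{1-0.4\kappa})$ conflicts in expectation. Altogether we expect to lose $o(m^{1-\kappa/5})$ sets. More than $s$ pairwise far sets remain in some outcome. This contradiction proves \eqref{eqcap}.

Take $\kappa=\kappa_1$. Since $\sum_{i\le H}g_i+b\ge s-2m^{1-\kappa_1/200}$, inequality \eqref{eqcap} gives
$$\sum_{i\le H}\big(\capa(\m H_i)-g_i\big)\le3m^{1-\kappa_1/200}.$$
So Lemma~\ref{lemhub} applies to every hub with $g_i\ge m^{1-\kappa_2}$. Consider such a hub.

Under (H1), alternative (b) is impossible. Indeed, by \eqref{eqhub} the ball $B(X\sd\{v\},d)$ would have mass at least $1/(1+\tau)$, with $j_x-1\ge1$ flips on a side of size $|V_x|-1$. Then (H1) would give $w\ge(1+\eps)s$, while $w\le(1+\tau^{1/5})s$.

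Under (H2), we must have $j_1=0$, since otherwise $w\le|X|\le2k<g_i$. So $|X|=t-1$ and $j_2=D\ge2$. Then (b) holds, which gives (B). Thus, under (H2), we may assume that no such hub exists. By the choice of $\ff_0$, the family $\ff$ then has mass less than $m^{1-\kappa_2}$ in every sphere of radius $d+1$. If $y=\lceil2m^{1-\kappa_2}\rceil$ dense stars have centers containing a $(t-1)$-set $U$, they put mass at least $y(1-\delta)-y^2d/(n-t)\ge y/2$ into $S(U,d+1)$. This proves the second claim of (A).

Now take $\kappa=\kappa_2$. All the hubs satisfy (a). Put $e_0=Cm^{1-\kappa_2/200}$. By \eqref{eqcap}, at most $s+e_0$ balls cover mass at least $s-e_0$ of $\ff$. There are at least $s-e_0$ of them, and at most $2e_0/\delta$ are not dense. This proves (A).
\end{proof}

\section{Proofs of the main theorems}\label{secmain}
\subsection{Adding the dense balls}
In this subsection and the next, we assume alternative (A) of Proposition~\ref{propalmost}.

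\begin{lem}\label{lemadd}
Let $B_1,\dots,B_r$ be distinct dense balls, with $r\le s+1$, and put $u=s+1-r$. Suppose that $u=0$, or that a list of $(\lambda,\ell)$-pieces of $\ff\setminus\bigcup B_i$ produces $u$. Then neither of the following can hold:
\begin{itemize}
\item[(i)] $u\le2m^{1-\kappa_3}$ and $\ell=O(1)$ (this includes the case $u=0$);
\item[(ii)] $u=1$, $\ell=O(d)$, and $\|B_i\setminus\ff\|\le\delta e^{-\ell}$ for all $i$.
\end{itemize}
\end{lem}
\begin{proof}
Assuming (i) or (ii), we find $s+1$ pairwise far sets in $\ff$. Let $X_i$ be the center of $B_i$. Given far sets $F_1,\dots,F_u$ supplied by the list, the $s+1$ spheres $S(F_a,0)$ and $S(X_i,d)$ have pairwise non-negative slack. We shrink the spheres $S(X_i,d)$ to members of $\ff$ while keeping this property. Flipping a set $Q$ replaces $S(X,\rho)$ by $S(X\sd Q,\rho-|Q|)$. This lowers the slack with a sphere centered at $Y$ by $|Q\cap(X\sd Y)|$.

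\medskip
\emph{The case (H2).} The balls are stars, and we choose their flip sets one at a time. An element is \emph{saturated} if it lies in at least $\sqrt m$ of the flip sets chosen so far. We never use a saturated element, and there are at most $d\sqrt m$ of them.

Consider the turn of $X_i$. A current sphere having slack zero with $S(X_i,d)$ is of one of three kinds. It is one of the $F_a$, or it comes from a star whose center shares $t-1$ elements with $X_i$, or it comes from a star whose chosen flip set meets $X_i$. So there are at most
$$u+3tm^{1-\kappa_2}+t(\sqrt m+1)=O(m^{1-\kappa_3})$$
such spheres. By \eqref{eqside}, each forbids at most $D$ elements. A random flip set avoids these and the saturated elements with probability $1-O(\omega m^{-\kappa_3})$. It makes a given slack $h\ge1$ negative with probability at most $\binom{D+h}{h+1}(2/m)^{h+1}\le(2D/m)^2$. It gives a member of $\ff$ with probability at least $1-\delta$. So a suitable flip set exists.

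\medskip
\emph{The case (H1).} Put $K=\eta^{-6}$, $L=3\ell\omega$ and $\delta_i=\|B_i\setminus\ff\|\le\delta$; if $u=0$, take $\ell=1$. For this proof, call the inside \emph{long} if $t\ge Km$, and the outside \emph{long} if $n-k-d\ge Km$. Other sides are \emph{short}. This does not depend on $i$, and if the inside is long then so is the outside. For each $B_i$ we have
$$|V_1|=t+2j_1,\qquad|V_2|=n-k-d+2j_2,\qquad j_x\le(1+\eta)|V_x|/m,$$
the last by Lemma~\ref{lemsphere}(iii). So a long side has at least $Km$ elements. A short side carries at most $2K$ flips, and has at least $m/2$ elements if it carries any.

\medskip
\emph{Step 1: fixing $F_1,\dots,F_u$.} Run the tasks of the list, and let $R$ be the union of their slots. It is a random set of density $o(1)$. Let $h_{ia}$ be the slack of $S(X_i,d)$ and $S(F_a,0)$. We fix an outcome in which $u$ far sets are supplied and the following hold for all $i$ and $a$.
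\begin{itemize}
\item[(1)] $|(F_a\sd X_i)\setminus R|\le20(h_{ia}+L)$.
\item[(2)] $R$ contains at most an $\eta$ fraction of each long side of $B_i$.
\item[(3)] Among the flip sets of $S(X_i,d)$ whose long part avoids $R$, at most a $3\delta_i^{1/3}$ fraction give sets outside $\ff$.
\end{itemize}
For (1), let $F_a=Y\sd G$ come from a piece with center $Y$ and slot $P$, and put $Z=Y\sd X_i$. With probability $1-o(1)$ we have $|Z\cap P|\le|Z|/4+L$ for all pieces and all $i$. Then
$$d+2+2h_{ia}=|Z|+|G|-2|Z\cap G|\ge|Z|/2+d-5L.$$
Since $(F_a\sd X_i)\setminus R\subset Z\cup(G\setminus P)$, this gives (1). Property (2) holds with probability $1-o(1)$ by Chernoff's bound. Given the sizes in (2), the fraction in (3) has mean at most $2\delta_i$, and variance at most $4\delta_i/m$ by Lemma~\ref{lemeig}(ii). So (3) fails for some $i$ with probability at most $4\delta^{1/3}$. Thus a suitable outcome exists.

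\medskip
\emph{Step 2: forbidden elements.} Let $A_i$ be the union of the following sets.
\begin{itemize}
\item The sets $X_i\sd X_{i'}$ of size at most $200$.
\item For each $a$ with $h_{ia}<L$, the set $(F_a\sd X_i)\setminus R$ with $h_{ia}$ of its elements in $X_i$ omitted (or all of them, if there are fewer).
\end{itemize}
Then $|A_i|\le200s+40uL$. By \eqref{eqside}, the sets of the second kind contribute at most $u(j_1+1)$ elements of the inside. As $u=o(m)$ and $uL=o(n)$, the set $A_i$ contains at most an $\eta$ fraction of each long side.

Among the flip sets counted in (3), the long part avoids $A_i$ for at least an $e^{-3|A_i|/m}$ fraction. Both (i) and (ii) imply $\delta_i^{1/3}e^{120uL/m}\le2\delta^{1/3}$. So, among the flip sets whose long part avoids $R\cup A_i$, at most a $C_0\delta^{1/3}$ fraction give sets outside $\ff$. Here $C_0$ is an absolute constant.

Call a short part \emph{good} if at most a $\delta^{1/6}$ fraction of its completions by long parts avoiding $R\cup A_i$ give sets outside $\ff$. All but a $C_0\delta^{1/6}$ fraction of the short parts are good.

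\medskip
\emph{Step 3: the short sides.} For $i=1,\dots,r$ in turn, we flip a good short part $Q_i^0$. We require that it does not lower any slack equal to $0$, and that it lowers each slack $h\ge1$ by at most $\max\{1,h/5\}$.

By \eqref{eqside} and (H1), on a short side with $j_x\ge1$ the first requirement forbids at most $s(j_x+1)\le|V_x|/(1+\eps)$ elements. So a random short part satisfies it with probability at least $(\eps/3)^{4K}$. The second requirement is automatic for $h\ge20K$. For smaller $h$ it fails with probability $O(m^{-2})$ for each other sphere, again by \eqref{eqside}. As $\delta$ is small in terms of $\eps$, a suitable $Q_i^0$ exists.

After this step all slacks are non-negative, and every slack that was initially at least $100$ retains at least half its value. If there is no long side, we are done.

\medskip
\emph{Step 4: the long sides.} Take $N=\lceil s+\eta m/2\rceil+1$ new disjoint slots, putting each element of $[n]\setminus R$ into each of them with probability $q$. A slot \emph{suits} $i$ if it contains a long part $Q_i^1$ that avoids $A_i$ and satisfies $X_i\sd(Q_i^0\cup Q_i^1)\in\ff$.

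On a long side, the expected number of elements of a slot outside $A_i$ is at least $\max\{K,(1+6\eta)j_x\}$. By Chebyshev's inequality and the goodness of $Q_i^0$, a slot suits $i$ with probability at least $1-\eta^4$. This is an increasing event. Given one slot, its probability for a second slot is a decreasing function of the first. So the two events are negatively correlated by Harris's inequality. Hence the number of slots that do not suit $i$ has mean and variance at most $\eta^4m$. With probability at least $1-16\eta^2$, every $i$ is therefore suited by at least $s+1$ slots.

Consider the sets $X_i\sd X_{i'}$ with initial slack $h\ge100$, and the sets $(F_a\sd X_i)\setminus R$ with $h=h_{ia}\ge L$. Each has at most $40h$ elements. With probability $1-o(1)$, every slot meets each of them in at most $h/4$ elements. Fix an outcome with both properties, assign distinct suitable slots to $1,\dots,r$ greedily, and flip the disjoint sets $Q_i^1$.

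We check that no slack becomes negative. An element of $Q_i^1$ outside $X_i\sd X_{i'}$ lies on a long side of both balls, so it is in neither $Q_i^0$ nor $Q_{i'}^0$. Thus the slack between $i$ and $i'$ is lowered only by elements of $X_i\sd X_{i'}$. It loses nothing if initially $h<100$, and at most $h/2$ otherwise. The slack between $i$ and $F_a$ loses at most $h_{ia}/4$ if $h_{ia}\ge L$. If $h_{ia}<L$, it loses nothing when the inside is short. When the inside is long, Step 3 changed nothing and the loss is at most $h_{ia}$. We have found $s+1$ pairwise far members of $\ff$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thmgen}}
We show that (A) forces $\ff$ to be a union of $s$ dense balls. This proves Theorem~\ref{thmgen}, since (B) does not occur under (H1).

Let $B_1,\dots,B_r$ be all the dense balls. Lemma~\ref{lemadd} with $u=0$ gives $r\le s$. Put $s'=s-r\le m^{1-\kappa_3}$, $u=s'+1$, $\kappa=\kappa_3/10$ and $\ff'=\ff\setminus\bigcup B_i$.

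Repeatedly remove from $\ff'$ intersections with spheres of radius $d$ that have mass at least $m^{-\kappa}$. Each such piece has mass less than $1-\delta$, and any two have non-negative slack. By Lemma~\ref{lemconf}, any $N(u)$ of them have $O(u^2\omega m^{\kappa-1})=o(u)$ conflicts in expectation, so they would produce $u$. By Lemma~\ref{lemadd}(i), there are therefore at most $(1+\delta)s'$ such pieces. By Lemmas~\ref{lemsparse} and~\ref{lemadd}(i), the rest of $\ff'$ has mass less than $um^{-\kappa/2}$. Together with \eqref{eqlower}, this gives
$$(1-17/m)s'\le\|\ff'\|\le(1-\delta^2)s'+(s'+1)m^{-\kappa/2}.$$
Hence $s'=0$ and $\gamma:=\|\ff'\|\le m^{-\kappa/2}$.

Suppose that $\gamma>0$. Since $\ff$ is at least as large as $\bigcup B_i$, we have $\|B_i\setminus\ff\|\le\gamma$ for all $i$. By Corollary~\ref{corpiece}, $\ff'$ contains a $(\sqrt m,\ell)$-piece with $\ell=O(\log(1/\gamma)/\log m)$. This single piece produces $1$. We have $\gamma\le\delta e^{-\ell}$, and $\ell=O(d)$ because $1/\gamma\le M\le(2em)^d$. This contradicts Lemma~\ref{lemadd}(ii).

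So $\ff\subset\bigcup B_i$, and equality holds because $\ff$ is extremal.\qed

\subsection{Proofs of Theorems~\ref{thmmain} and~\ref{thmasym}}
For Theorem~\ref{thmmain}, apply Lemma~\ref{lemsphere}(iii) with $\eta=\eps/10$. Every ball of mass at least $1-\eps/40$ has $j_x\le(1+\eps/10)|V_x|/m$ on both sides. If $j_x\ge1$, then $j_x+1\le2j_x$, so
$$(1+\eps/40)s(j_x+1)\le(2+\eps)s|V_x|/m\le|V_x|.$$
Thus Theorem~\ref{thmgen} applies with $\eps/40$ in place of $\eps$.

The lower bound in Theorem~\ref{thmasym} follows from Proposition~\ref{proplower}(i),(ii). For the upper bound, let $n\ge(1+\eps)\max\{tD,sD+t\}$ with $s+t$ large. Then $m$ is large, and $n\ge2k$ because $tD\ge2k-2$. For $i\ge1$ we have
$$\frac i{t+2i}\ge\frac1{t+2}\ge\frac{1+\eps/2}m.$$
So, by Lemma~\ref{lemsphere}(iii), only stars have mass at least $1-\eps/8$. As $n-t\ge(1+\eps)sD$, Theorem~\ref{thmgen} applies with $\eps/8$ and gives a union of $s$ stars.\qed

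\subsection{Proof of Theorem~\ref{thmexact}}
We use the following known case of the Erd\H os Matching Conjecture.

\begin{thm}[Frankl \cite{F17}; Kolupaev and Kupavskii \cite{KK}]\label{thmclique}
Let $D\ge2$ and $r>101D^3$. Put $c_D=\frac12D^{-2D-1}$ for $D\le4$, and $c_D=\frac1{100D}$ for $D\ge5$. If $(r+1)D\le N<(r+1)(D+c_D)$, then a family in $\binom{[N]}D$ with no $r+1$ pairwise disjoint members has size at most $\binom{(r+1)D-1}D$.
\end{thm}

By Proposition~\ref{proplower}(i) and Theorem~\ref{thmasym}, it suffices to treat $(s+1)D+t\le n\le3sD$. For a large enough $C$, this is (H2). In case (A) we have shown that $\ff$ is a union of $s$ dense balls, and these are stars. It remains to rule out (B).

Write $N=n-t+1=(s+1)D+z$, so that $1\le z\le\tau^{1/5}sD$. Put $A=\binom{N-2}{D-2}$ and note that $M=\binom{N-1}{D-1}$. Let $\g=\{F\setminus U:U\subset F\in\ff\}$, and let $\ff'$ consist of the members of $\ff$ not containing $U$. Fix $u=\nu(\ff',t)$ pairwise far sets in $\ff'$.

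If one of them misses $y\ge1$ elements of $U$, then it is far from $U\cup G$ for all but at most
$$\binom{D+y}{y+1}\binom{N-y-1}{D-y-1}\le D^2A$$
sets $G\in\g$. So deleting at most $uD^2A$ sets from $\g$ leaves a family $\g'$ with no $s-u+1$ pairwise disjoint members. Its density among the $D$-sets outside $U$ is at least $1-2\tau^{1/4}$. Averaging over random collections of $s$ disjoint $D$-sets gives $u\le2\tau^{1/4}s$.

Theorem~\ref{thmclique} therefore applies with $r=s-u$. Put $N'=(r+1)D-1=N-1-(z+uD)$. Then
$$|\g'|\le\binom{N'}D=r\binom{N'}{D-1}\le rM-r(z+uD)\binom{N'}{D-2}.$$
Here $\binom{N'}{D-2}=(1-o(1))A$, since $D\tau^{1/5}=o(1)$. By Theorem~\ref{thmmain} with $u$ in place of $s$, we have $|\ff'|\le uM$. Altogether,
$$|\ff|\le sM-(1-o(1))s(z+uD)A+uD^2A\le sM-(1-o(1))sA.$$

Unions of $s$ stars do better. If $t=2$, take disjoint centers. The union has size at least $sM-\binom s2\binom{N-3}{D-3}\ge sM-sA/2$. If $t\ge3$, take independent random centers. The expected size of the union is at least $sM-s^2(k/n)^3M=sM-o(M)$, while $sA\ge(1/2-o(1))M$. In both cases $\ff$ is not extremal, a contradiction.\qed

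\end{document}
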